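# B′s with Direct Decays: Guaranteed Reach from Bottom Squark Searches in the $b\bar b\,E_T^{\rm miss}$ Channel

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the accepted rate for $B'\bar B'\to bX\,\bar bX$ from below by the accepted rate for bottom squarks of the same mass. At tree level with up to one additional jet, the ratio is at least $2(1-\kappa+\kappa\epsilon)$ for arbitrary cuts, masses and colliders. Here $\kappa$ is the squared spin analyzing power of the decay and $\epsilon$ is the squark efficiency. This bound cannot be improved without information on the parton distributions. At leading order, if the $q\bar q$ luminosity is at least $2/3$ of the $gg$ luminosity, the ratio for transverse cuts is at least $6-2\kappa$, up to an explicit remainder bounded by the cross section for heavier squarks. These results replace the approximate translation of limits between spins by inequalities, and they require no simulation of the search.

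## I. Introduction

Two $b$-jets with missing energy are a standard signature of quark partners and dark matter. Alwall, Feng, Kumar and Su [1] studied this channel for a new quark $B'$ decaying directly to $bX$, with $X$ invisible. They found that the 7 TeV LHC could exclude $m_{B'}$ up to about 620 (800) GeV with 1 (10) fb$^{-1}$. They also gave cross section limits for use in other models, with the caution that comparisons between different spins are only approximate.

That caution still applies. The most sensitive searches are now interpreted in terms of bottom squarks. To constrain a $B'$, one must either assume equal efficiencies or simulate the search again. The first option can overstate the limit. The second is difficult for searches that use decision trees or special vertex taggers.

In this study we derive bounds that hold for all searches at once. Let $\sigma_F[w]$ and $\sigma_S[w]$ be the $B'$ and squark cross sections that pass a selection $w$, at equal masses. We show that, at tree level with up to one extra jet,

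$$
\sigma_F[w]\ \ge\ 2(1-\kappa+\kappa\epsilon)\,\sigma_S[w].
$$

The main step is the identity $|\det A_F|=|A_S|^2$, which relates the $2\times2$ matrix of $B'$ spin amplitudes to the squark amplitude. At leading order, with the luminosity condition above and for cuts on transverse momenta, we also show that

$$
\sigma_F[w]\ \ge\ (6-2\kappa)\,\sigma_S[w]-4\,\sigma_S^{\rm tot}(\sqrt2\,m_{B'}),
$$

where the last term is the total cross section for squarks of mass $\sqrt2\,m_{B'}$. Both inequalities include spin correlations exactly.

The advance is in generality and certainty. We do not claim a record mass limit, since a full simulation of one particular search should reach somewhat further than a bound valid for all of them.

Section II defines the models and Sec. III reviews existing work. We analyze production and decay in Sec. IV, present the bounds in Sec. V, and conclude in Sec. VI. The leading-order algebra is in the Appendix.

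## II. Models

We compare two color triplets of mass $M$. Each is pair produced by QCD alone, is narrow, and decays promptly to $bX$ with unit branching ratio. The invisible particle has the same mass $m_X$ in both cases. Let $\mathbf n_1$ and $\mathbf n_2$ be the directions of the $b$ and $\bar b$ in their parents' rest frames.

### A. Bottom Squarks

The reference signal is a single complex scalar with $\tilde b\to b\chi_1^0$. Its decays are isotropic in $\mathbf n_1$ and $\mathbf n_2$.

### B. New Quarks

A $B'$ with polarization $\mathbf s$ decays with distribution $1+\alpha\,\mathbf s\cdot\mathbf n_1$. For the $\bar B'$, $\alpha$ changes sign. The model enters only through

$$
\kappa\equiv\alpha^2\in[0,1].
$$

Neglecting $m_b$, the scenarios of Ref. [1] have the following analyzing powers.

- **Scalar $X$** (WIMPless or asymmetric dark matter). With left- and right-handed couplings $\lambda_{L,R}$,
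$$|\alpha|=\frac{\big||\lambda_L|^2-|\lambda_R|^2\big|}{|\lambda_L|^2+|\lambda_R|^2}.$$
- **Vector $X$** (universal extra dimensions). With a chiral coupling,
$$|\alpha|=\frac{|M^2-2m_X^2|}{M^2+2m_X^2}.$$

The bounds below also hold for $m_b\neq0$, with the corresponding value of $\alpha$.

## III. Current Collider Limits

With 139 fb$^{-1}$ at 13 TeV, ATLAS excludes bottom squarks below 1270 GeV at 95% CL for a massless neutralino, and up to 660 GeV for a mass splitting of 10 GeV [2]. The analysis uses a boosted decision tree at intermediate splittings and a soft vertex tagger at small ones. CMS has performed an inclusive search with a similar data set [3].

Limits on a fermionic $B'$ have been obtained by rescaling cross sections, which gave 890 GeV in 2014 [4], and by simulating particular searches [5]. Recent recasts for colored mediators are reviewed in Ref. [6].

The dependence on spin has been examined for total rates [7], for spin correlations [8], and in direct comparisons of efficiencies [9,10]. The closest study to ours is Ref. [9]. It found similar mass limits for scalar and fermionic quark partners, but efficiencies that differ by up to 60%, in either direction. Rescaling was conservative for one of the two searches considered and too optimistic for the other. These conclusions rest on simulations of specific analyses. We know of no earlier bound that applies to arbitrary cuts.

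## IV. Collider Analysis

### A. Signals and selections

An event is specified by its production momenta and by $\mathbf n_{1,2}$. The same values give the same final momenta in both models.

A *selection* is a function $w\in[0,1]$ giving the probability that the event enters a signal region. It may include showering, detector response, $b$-tagging and any classifier. We assume that $w$ is the same function for both signals. We also use the same non-negative parton distributions and the same scales for both.

### B. Production with up to one extra jet

Fix the momenta, all colors, and the helicities of the massless partons. The squark amplitude is then a number $A_S$, and the $B'$ amplitude is a $2\times2$ matrix $A_F$ in the two heavy spins. We claim that for every tree-level $2\to2$ and $2\to3$ process

$$
|\det A_F|=|A_S|^2 .\tag{1}
$$

For gluonic processes, Eq. (1) can also be extracted from the supersymmetric Ward identities of Schwinn and Weinzierl [11]. We give a direct derivation that includes light quarks. It uses classical generating solutions [12] and the second-order Dirac equation [13].

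**The massless background.** Attach a nilpotent parameter $t_i$ to each massless parton. Solve the field equations of massless QCD as a polynomial in the $t_i$, with the plane waves of the partons as the linear terms. The higher coefficients are the Berends–Giele currents. For generic kinematics they carry momenta with $K^2\ne0$.

This gives a uniqueness rule. Suppose a field obeys a homogeneous equation $D^2\varphi=0$ or $D^{a}{}_{\dot a}\varphi_a=0$ and has no term of order zero or one in the $t_i$. Then it vanishes, because its lowest coefficient would be annihilated by $K^2$ or $K^a{}_{\dot a}$, and both are invertible.

There is at most one light quark pair. At fixed helicity it excites two Weyl fields, $\psi_a$ and $\tilde\psi_{\dot a}$. Let $f_{ab}=f_{ba}$ be the undotted part of the gluon field strength. Suppressing color, the field equations and the Bianchi identity give

$$
D^{a}{}_{\dot a}f_{ab}\propto\tilde\psi_{\dot a}\psi_b,\qquad
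D^{a}{}_{\dot a}\psi_a=0,\qquad
D^2\psi_a\propto f_a{}^b\psi_b .\tag{2}
$$

Call a parton *undotted* if its plane wave contributes to $f_{ab}$ or $\psi_a$, and *dotted* otherwise. With at most three massless partons, one of the two classes has at most one member. By parity we may take it to be the undotted class.

Let that parton have parameter $t_0$ and spinor $\zeta$. Its plane wave is then $f_{ab}\propto\zeta_a\zeta_b$ or $\psi_a\propto\zeta_a$. We apply the uniqueness rule in three steps.

1. At $t_0=0$, the field $\psi$ has no linear term, so it vanishes. The equation for $f$ is then homogeneous, so $f$ vanishes too. Both fields are therefore proportional to $t_0$.
2. It follows that $f\psi=0$, so $D^2\psi_a=0$. Since $\zeta^a\psi_a$ has no linear term, it vanishes.
3. Then $\zeta^bf_{ab}$ obeys the homogeneous Weyl equation and has no linear term, so it also vanishes.

Hence

$$
f_{ab}=\zeta_a\zeta_b\,\phi\tag{3}
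$$

for some color matrix $\phi$. If there is no undotted parton, step 1 gives $f=0$.

**The heavy line.** In this background, the squark field $\Phi$ and the undotted half $\Psi_a$ of the $B'$ field satisfy

$$
(D^2+M^2)\Phi=0,\qquad (D^2+M^2)\Psi_a=C f_a{}^b\Psi_b,
$$

where $C$ is a constant. Start both from a free antiparticle wave of momentum $P_2$ and the same color, with spinor $v_a$ for the fermion. By Eq. (3), the solution is

$$
\Psi_a=v_a\Phi+\zeta_a(\zeta^bv_b)\,\Xi,\qquad (D^2+M^2)\Xi=C\phi\,\Phi .
$$

Take the coefficient of $\prod_it_i$ and its residue at $P_1^2=M^2$, where $P_1$ is the momentum of the outgoing particle. Up to a common factor, the residue of $\Phi$ is $A_S$ and that of $\Psi_a$ is $\sum_su_a^s(P_1)A_F^{ss'}$. Therefore

$$
U_1A_F=(A_S\,\mathbb 1+zN)\,U_2,\qquad N_a{}^b=\zeta_a\zeta^b ,
$$

for some number $z$. The columns of $U_1$ and $U_2$ are the undotted halves of $u^s(P_1)$ and $v^s(P_2)$.

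Each $U_i$ is $\sqrt{P_i\cdot\sigma}$ times a unitary matrix, so $|\det U_i|=M$. The matrix $N$ is nilpotent, so the bracket has determinant $A_S^2$. This proves Eq. (1).

### C. Decays

Let $s_1,s_2$ be the singular values of $A_F$. Equation (1) says that $s_1s_2=|A_S|^2$. Choosing the two sets of spin axes separately, we can write the produced state as $s_1|\!\uparrow\downarrow\rangle-s_2|\!\downarrow\uparrow\rangle$.

The weight of a decay configuration is the expectation value of $(1+\alpha\,\boldsymbol\sigma\cdot\mathbf n_1)\otimes(1-\alpha\,\boldsymbol\sigma\cdot\mathbf n_2)$. Tree amplitudes have no absorptive part, so $PT$ invariance makes the single-spin terms cancel in the sum over helicities and colors. The remaining terms are

$$
(s_1^2+s_2^2)(1+\kappa\,n_1^3n_2^3)+2\kappa s_1s_2\,(n_1^1n_2^1+n_1^2n_2^2),
$$

where superscripts on $n_{1,2}$ label components along the chosen axes. This can be rewritten as

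$$
(s_1-s_2)^2(1+\kappa\,n_1^3n_2^3)+2s_1s_2(1+\kappa\,\mathbf n_1\!\cdot O\mathbf n_2)
\ \ge\ 2|A_S|^2(1+\kappa\,\mathbf n_1\!\cdot O\mathbf n_2).\tag{4}
$$

Here $O$ is the rotation between the two sets of axes. It depends on the production momenta, helicities and colors, but not on $\mathbf n_{1,2}$.

### D. Leading-order distributions

Without an extra jet, the parents have a common transverse mass $m_T$, with $m_T^2=M^2+p_T^2$, and rapidities $y_{1,2}$. Define

$$
x=\frac{M^2}{m_T^2},\qquad \eta=\frac{y_1-y_2}{2},\qquad E=\cosh^2\eta,\qquad c=\frac{7+9\tanh^2\eta}{96}.
$$

The incoming momentum fractions are $\xi_{1,2}=m_T(e^{\pm y_1}+e^{\pm y_2})/\sqrt s$, and $\hat s=4m_T^2E$. The luminosity ratio is

$$
\ell=\frac{\sum_q\left[q(\xi_1)\bar q(\xi_2)+\bar q(\xi_1)q(\xi_2)\right]}{g(\xi_1)g(\xi_2)},\qquad h\equiv\frac{\ell}{9}.
$$

As in Ref. [1], we set the scales by $m_T$. The measure

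$$
d\mu=\frac{\pi\alpha_s^2}{\hat s^2}\,\xi_1g(\xi_1)\,\xi_2g(\xi_2)\,dm_T^2\,dy_1\,dy_2\,\frac{d\Omega_1\,d\Omega_2}{(4\pi)^2}
$$

and the quantities $c$, $h$ and $E$ are then independent of $M$.

The squark cross section [14] is $d\sigma_S=S\,d\mu$, where $S=S_++S_-$ and

$$
S_+(x)=c\,x^2,\qquad S_-(x)=c(1-x)^2+\frac{h}{E}(1-x).\tag{5}
$$

The two terms come from incoming partons of equal and opposite helicity. The opposite-helicity part of the total cross section at mass $M'$ is

$$
\tau(M')=\int_{m_T>M'}d\mu\;S_-\!\left(M'^2/m_T^2\right)\ \le\ \sigma_S^{\rm tot}(M').\tag{6}
$$

The $B'$ cross section is $d\sigma_F=W_\kappa\,d\mu$, where $W_\kappa=(1-\kappa)W_0+\kappa W_1$ is given in the Appendix.

Each $b$ quark can be reflected in rapidity about its parent, $y_b\to2y_1-y_b$ or $y_{\bar b}\to 2y_2-y_{\bar b}$, without changing any transverse momentum. Let $\overline W_1$ be the average of $W_1$ over the four configurations related in this way, and let $w^\flat$ be the minimum of $w$ over them.

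We call a selection *transverse* if $w^\flat=w$. This includes any combination of cuts on jet $p_T$, $E_T^{\rm miss}$, $H_T$, $M_{\rm eff}$, $m_{CT}$, $M_{T2}$ and azimuthal angles. Cuts on jet rapidity or $m_{bb}$ are covered by using $w^\flat$.

Now choose $0<\rho\le1$ and set $M_\rho=M\sqrt{1+1/\rho}$. Suppose that

$$
\ell\ge\tfrac23\rho\quad\text{whenever}\quad p_T\le M .\tag{7}
$$

We show in the Appendix that, at every point in phase space,

$$
W_0\ge2S+4\rho(S-T),\qquad \overline W_1\ge4\rho(S-T),\tag{8}
$$

where $T=S_-(M_\rho^2/m_T^2)$ for $m_T>M_\rho$ and $T=0$ otherwise.

## V. Results and Discussion

### A. Arbitrary cuts and parton distributions

**Result 1.** *Consider tree-level production with zero or one extra parton. Let $w\le w_0$, where the preselection $w_0$ does not depend on the decay angles and $\sigma_S[w_0]$ is finite. With $\epsilon=\sigma_S[w]/\sigma_S[w_0]$,*

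$$
\sigma_F[w]\ \ge\ 2(1-\kappa+\kappa\epsilon)\,\sigma_S[w].\tag{9}
$$

To prove this, fix the production configuration. Let $f=w/w_0$, and let $e$ be its average over the decay angles. The variable $Z=\mathbf n_1\cdot O\mathbf n_2$ is uniform on $[-1,1]$.

Put $Z_0=2e-1$. Since $0\le f\le1$, we have $[f-\Theta(Z_0-Z)](Z-Z_0)\ge0$, where $\Theta$ is the step function. Averaging gives

$$
\langle fZ\rangle\ge\langle\Theta(Z_0-Z)Z\rangle=e^2-e .
$$

By Eq. (4), the accepted $B'$ weight is therefore at least $2|A_S|^2w_0\,[(1-\kappa)e+\kappa e^2]$.

Now integrate over production and sum over helicities and colors. In the normalized measure $w_0\,d\sigma_S/\sigma_S[w_0]$, the mean of $e$ is $\epsilon$ and the mean of $e^2$ is at least $\epsilon^2$. This gives Eq. (9).

The bound is optimal for every $\kappa$ and $\epsilon$. For gluon fusion at threshold, the ratio of the two distributions is exactly $2(1+\kappa\,\mathbf n_1\cdot\mathbf n_2)$. The selection $\mathbf n_1\cdot\mathbf n_2<2\epsilon-1$, which at threshold is a lower cut on $m_{bb}$, saturates Eq. (9). For $\kappa>1/2$, such a cut can accept fewer $B'$ events than squark events despite the larger total rate.

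For $\kappa\le1/2$, no selection can do so. With $m_b$ neglected, this range includes scalar $X$ with $\sqrt2-1\le|\lambda_L/\lambda_R|\le\sqrt2+1$, and vector $X$ with $m_X\ge(1-1/\sqrt2)M\approx0.29M$.

The extra parton matters for compressed spectra, where the missing energy comes from recoil against a jet. If the cuts ignore the soft decay products, we may take $w_0=w$, and the factor is 2 for every $\kappa$.

### B. Including quark annihilation

**Result 2.** *At leading order, if Eq. (7) holds, every selection satisfies*

$$
\sigma_F[w]\ \ge\ (1-\kappa)(2+4\rho)\,\sigma_S[w]+4\rho\kappa\,\sigma_S[w^\flat]-4\rho\,\tau(M_\rho).\tag{10}
$$

*In particular, if $\ell\ge2/3$ and the selection is transverse,*

$$
\sigma_F[w]\ \ge\ (6-2\kappa)\,\sigma_S[w]-4\,\tau(\sqrt2M).\tag{11}
$$

To prove this, note that $W_1\ge0$ and that $w^\flat$ and $d\mu$ are invariant under the reflections. Hence

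$$
\int wW_1\,d\mu\ \ge\ \int w^\flat W_1\,d\mu=\int w^\flat\,\overline W_1\,d\mu .
$$

Apply Eq. (8) to this term and to $\int wW_0\,d\mu$. The remainder follows from $w\le1$ and $\int T\,d\mu=\tau(M_\rho)$.

Equation (7) concerns only the parton distributions, and we have not evaluated it for a particular set. At threshold, $\ell=2/3$ corresponds to a $q\bar q$ share of 67% in $B'$ production.

A much weaker condition already handles the chiral case $\kappa=1$. Take $\rho=1/3$, which requires only $\ell\ge2/9$. Then for every $\kappa$,

$$
\sigma_F[w]\ge\tfrac43\left(\sigma_S[w^\flat]-\tau(2M)\right).\tag{12}
$$

A transverse selection therefore accepts at least as many $B'$ events as squark events whenever $\sigma_S[w]\ge4\tau(2M)$.

The factor $6-2\kappa$ is the best possible pointwise constant for $p_T\le M$. It is attained at $p_T=M$ and $\eta=0$, with the two $b$ quarks emitted in opposite directions normal to the production plane. Some remainder is also necessary, since $\overline W_1/S$ can become arbitrarily small as $p_T/M\to\infty$.

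Table I collects the bounds.

**Table I.** Guaranteed ratio of $B'$ to squark events at equal masses. Here $\delta=\tau(\sqrt2M)/\sigma_S[w]$.

| Decay | Selection | Production | Ratio at least |
|---|---|---|---|
| $\kappa=0$ | any | up to one jet | $2$ |
| vector $X$, $m_X\ge M/2$ | any | up to one jet | $16/9$ |
| $\kappa\le1/2$ | any | up to one jet | $1$ |
| any | blind to the decays | up to one jet | $2$ |
| $\kappa=0$ | any | leading order, $\ell\ge2/3$ | $6-4\delta$ |
| any | transverse | leading order, $\ell\ge2/3$ | $6-2\kappa-4\delta$ |

### C. Exclusion and discovery

Consider disjoint bins with independent Poisson counts and fixed backgrounds. Let $Q$ be a test statistic that does not decrease when any count increases, such as the likelihood ratio for the squark signal. Define [15]

$$
{\rm CL}_s=\frac{P(Q\le Q_{\rm obs}\,|\,\text{signal}+\text{background})}{P(Q\le Q_{\rm obs}\,|\,\text{background})}.
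$$

**Result 3.** *Suppose the expected signals obey $s_i^F+d_i\ge K s_i^S$ in every bin, with $d_i\ge0$ and $\sum_id_i=N_d$. Then, for the same statistic $Q$,*

$$
{\rm CL}_s(B')\ \le\ e^{N_d}\,{\rm CL}_s(K\times\text{squark}).\tag{13}
$$

Indeed, raising a Poisson mean adds independent counts, so it can only lower $P(Q\le Q_{\rm obs})$. The counts added by the $d_i$ all vanish with probability $e^{-N_d}$. Thus

$$
P_{Ks^S}(Q\le Q_{\rm obs})\ \ge\ P_{s^F+d}(Q\le Q_{\rm obs})\ \ge\ e^{-N_d}P_{s^F}(Q\le Q_{\rm obs}).
$$

The denominators of ${\rm CL}_s$ are identical, which proves Eq. (13).

Result 1 gives $K=2(1-\kappa)$ with $N_d=0$. The same monotonicity shows that the probability of a discovery is then at least that for $K$ times the squark signal.

For transverse bins, Result 2 gives $K=2(1-\kappa)+4\rho$ with $N_d\le4\rho\,\mathcal L\,\tau(M_\rho)$, where $\mathcal L$ is the integrated luminosity. The remainder is counted only once, because the selections of disjoint bins sum to at most one.

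In this framework, **the entire region excluded for bottom squarks is excluded for a $B'$ with $\kappa\le1/2$**. For a scalar $X$ with such couplings, the ATLAS result [2] gives $m_{B'}>1270$ GeV at $m_X\approx0$. The regions covered by the decision tree and the vertex tagger carry over as well. The increase over the 800 GeV of Ref. [1] comes from the newer data, and the inequalities are what justify the change of spin.

This application has tree-level accuracy. ATLAS generates up to two extra partons, normalizes to higher-order cross sections, and profiles nuisance parameters. Our proofs do not control spin-dependent effects of these steps.

When $K>1$, the reach extends beyond the squark contour. The following numbers are an illustration and not a derived limit. Suppose that:

- $\sigma_S^{\rm tot}\propto M^{-9}$ in this mass range;
- the cross section limit does not weaken above 1270 GeV;
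- $\ell\ge2/3$, and the search acts as one transverse bin with 10% efficiency.

Then $\delta\le2^{-9/2}/0.1\approx0.44$, and Eq. (11) gives ratios of at least 4.2 for $\kappa=0$ and 2.2 for $\kappa=1$. The corresponding masses are about 1.5 and 1.4 TeV.

## VI. Conclusions

We have shown that bottom squark searches guarantee a minimum sensitivity to new quarks with direct decays. At tree level with up to one extra jet, the $B'$ yield is at least $2(1-\kappa+\kappa\epsilon)$ times the squark yield for any selection, and this factor is optimal. At leading order, one condition on the parton luminosities raises the factor to $6-2\kappa$ for transverse cuts, with a remainder bounded by a total cross section.

The comparison between spins, which was approximate in Ref. [1] and later tested for individual searches, is therefore controlled by inequalities valid throughout the $(m_{B'},m_X)$ plane. They do not depend on the flavor of the daughter quark, and they apply to future searches as well.

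Two extensions remain open. Our derivation of Eq. (1) stops at two extra jets, where there can be two partons of each helicity class. We have also not included virtual corrections.

## Appendix: Leading-Order Weights and Their Bounds

### 1. Spin-correlated weights

In the partonic center-of-mass frame, let the $B'$ have speed $\beta$, boost factor $\gamma$ and direction $\hat{\mathbf k}$. Write the beam direction as $\cos\theta\,\hat{\mathbf k}+\sin\theta\,\hat{\mathbf r}$, and let $\hat{\mathbf y}$ be normal to the production plane. Both rest frames are reached by boosts along $\pm\hat{\mathbf k}$. With $u=\beta^2\sin^2\theta$,

$$
\tanh\eta=\beta\cos\theta,\qquad 1-\beta^2=x/E,\qquad u=(1-x)/E .
$$

The known heavy-quark spin density matrices [16] give weights of the form $\mathcal W=A-\kappa\,\mathbf n_1\cdot\mathsf C\,\mathbf n_2$. There are two structures:

$$
\begin{aligned}
A_+&=1-\beta^4, & \mathsf C_+&=-(1-\beta^2)^2\,\mathbb 1-2\beta^2(1-\beta^2)\,\hat{\mathbf k}\hat{\mathbf k}^T,\\
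A_-&=2-u, & \mathsf C_-&=u\,(\mathbb 1-2\hat{\mathbf y}\hat{\mathbf y}^T)+2\,\mathbf a\mathbf a^T,
\end{aligned}
$$

where $\mathbf a=\cos\theta\,\hat{\mathbf k}+\gamma^{-1}\sin\theta\,\hat{\mathbf r}$. In units of $g_s^4$, the averaged squared amplitudes are $\frac29\mathcal W_-$ for $q\bar q$ and $2cE^2(\mathcal W_++u\mathcal W_-)$ for $gg$. The squark results in Eq. (5) correspond to the replacements $\mathcal W_+\to(1-\beta^2)^2/2$ and $\mathcal W_-\to u/2$.

It follows that $W_\kappa=S_+R_++S_-R_-$, with

$$
\begin{aligned}
R_+&=2(1+\kappa\,\mathbf n_1\!\cdot\mathbf n_2)+4\left[\mathbf V_+^2+\kappa(\mathbf V_+\!\cdot\mathbf n_1)(\mathbf V_+\!\cdot\mathbf n_2)\right],\\
R_-&=2\left[1-\kappa(\mathbf n_1\!\cdot\mathbf n_2-2n_{1y}n_{2y})\right]+4\left[\mathbf V_-^2-\kappa(\mathbf V_-\!\cdot\mathbf n_1)(\mathbf V_-\!\cdot\mathbf n_2)\right],
\end{aligned}
$$

where $\mathbf V_+=\gamma\beta\,\hat{\mathbf k}$ and $\mathbf V_-=\mathbf a/\sqrt u$.

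The rapidity reflections reverse the components of the $b$ and $\bar b$ momenta along the four-vectors $(\pm\sinh\eta,0,0,\cosh\eta)$. Each of these is orthogonal to the corresponding parent momentum. In both rest frames it becomes the axis $\hat{\mathbf z}$ of the orthonormal pair

$$
\hat{\mathbf z}=\cosh\eta\,(\gamma^{-1}\cos\theta\,\hat{\mathbf k}+\sin\theta\,\hat{\mathbf r}),\qquad
\hat{\mathbf x}=\cosh\eta\,(\sin\theta\,\hat{\mathbf k}-\gamma^{-1}\cos\theta\,\hat{\mathbf r}).
$$

Let $q=p_T/M$, so that $q^2=(1-x)/x$. In the $(x,y,z)$ basis,

$$
\mathbf V_+=(q\cosh\eta,\,0,\,\sinh\eta),\qquad \mathbf V_-=(\sinh\eta,\,0,\,q^{-1}\cosh\eta).
$$

Now average over the signs of $n_{1z}$ and $n_{2z}$ separately. With $N_x=n_{1x}n_{2x}$ and $N_y=n_{1y}n_{2y}$,

$$
\begin{aligned}
\overline R_+&=4E/x-2+\kappa\left[(2+4q^2E)N_x+2N_y\right],\\
\overline R_-&=4E/(1-x)-2-\kappa\left[(4E-2)N_x-2N_y\right].
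\end{aligned}
$$

By the Cauchy–Schwarz inequality, $|N_x|+|N_y|\le1$. Since $\overline W_1$ is affine in $(N_x,N_y)$ and increases with $N_y$, it is bounded below by its smallest value at the three vertices in Table II. Also $W_0=2S+4G_1$.

**Table II.** Vertex values of $\overline W_1/4$.

| $(N_x,N_y)$ | $\overline W_1/4$ |
|---|---|
| $(0,-1)$ | $G_1=cE+h-S$ |
| $(1,0)$ | $G_2=cE\,x(3-2x)+hx$ |
| $(-1,0)$ | $G_3=(E-1)S+cE(1-x)+h$ |

Equation (8) therefore follows if $G_i\ge\rho(S-T)$ for $i=1,2,3$.

### 2. The region $p_T\le M$

Here $x\ge1/2$ and $T=0$. First take $\rho=1$, so that $h\ge2/27$. With $t=\tanh^2\eta$,

$$
c(2-E)=\frac{(7+9t)(1-2t)}{96(1-t)}\le\frac{(7+9t)(1-t)}{96}\le\frac2{27}\le h.\tag{A1}
$$

We check the three vertices in turn.

- **$G_1$.** The function $S$ is convex in $x$. At $x=1/2$, $2S=c+h/E\le cE+h$. At $x=1$, $2S=2c\le cE+h$ by Eq. (A1). Hence $G_1\ge S$ on $[1/2,1]$.
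- **$G_2$.** On this interval $x(3-2x)\ge1$ and $x\ge1-x$. Hence $G_2\ge c+h(1-x)\ge S$.
- **$G_3$.** Using $E\ge1$, $S\ge cx^2$ and Eq. (A1),
$$G_3-S\ge c\left[(E-2)x^2+x(1-x)\right]+hx\ge x^2\left[c(E-2)+h\right]\ge0 .$$

For $\rho<1$, note that each $G_i$ is affine in $h$ and non-negative at $h=0$. Since $h/\rho\ge2/27$,

$$
G_i(h)\ge\rho\,G_i(h/\rho)\ge\rho\,S(h/\rho)\ge\rho\,S(h).
$$

### 3. The region $p_T>M$

Here $x<1/2$, and no condition on $\ell$ is needed. Using $E\ge1$, each entry of Table II satisfies

$$
G_i\ge G_0\equiv2c\,x(1-x)+hx/E .
$$

Let $x'=M_\rho^2/m_T^2=(1+\rho)x/\rho$. Direct substitution gives

$$
\rho S-G_0=\rho\left\{c\left[1-2x'(1-x)\right]+\frac hE(1-x')\right\}.
$$

If $x'\ge1$, both terms are non-positive, because $2(1-x)>1$.

If $x'<1$, then $x\le x'/2$ because $\rho\le1$. Hence $1-2x'(1-x)\le(1-x')^2$, and the right side is at most $\rho S_-(x')=\rho T$.

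In both cases $G_i\ge\rho(S-T)$, which completes the proof of Eq. (8).
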